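\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\xave}{x_{\textup{ave}}}
\newcommand{\dmax}{d_{\textup{max}}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{Exact consensus and network stabilization\\ with one-bit asynchronous messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a hysteretic coder with which agents exchange single bits at arbitrary times and adapt their quantization steps from local information. In any Lipschitz network, the coding error is proven to be of the order of the distance that the state can travel between two transmissions, up to an exponentially vanishing term and with absolute constants. It follows that exact average consensus is reached at nearly the non-quantized rate, with a data rate that does not depend on the size or connectivity of the network, nor on the initial condition. The same coder preserves exponential stability and synchronization of nonlinear networks.
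\end{abstract}

\section{Introduction}
Agents in a large network can send finitely many bits per second, have no common clock, and know little about the network beyond their neighbors. A basic question in distributed control is how much accuracy and speed must be lost under these three constraints together. Ceragioli, De Persis and Frasca~\cite{CDF} studied it for the continuous-time consensus dynamics $\dot x=-Lq$, where $L$ is a graph Laplacian and $q$ is a quantized copy of the state. They showed that a quantizer with hysteresis gives an asynchronous algorithm with no chattering and a finite data rate. However, that algorithm has limit cycles. For a quantization step $\Delta$, its error bound is of order $\Delta\|L\|/\lambda_2$, where $\lambda_2$ is the algebraic connectivity, and its data rate bound grows with the ratio between the initial condition and $\Delta$.

This paper shows that no accuracy, and only an arbitrarily small fraction of the convergence rate, needs to be lost. To reach exact consensus the quantization step has to shrink, and the difficulty is to shrink it without coordination. An agent whose state has been at rest for a long time ends up with a tiny step. If its neighbors then set it in motion, it needs an unbounded number of bits to catch up. Our coder avoids this by two rules. First, each agent keeps its step above a small multiple of the steps of its neighbors, so that the step grows before a disturbance arrives. Second, an estimate is corrected only if the correction reduces the error, so that a step which is too large injects no noise.

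We make two contributions. The main one is a coding theorem for general networks (Theorem~\ref{th:main}). If each channel carries four bits in every time interval of length $\tau$, with delays up to $\tau$, and $\tau$ is small compared with the time scale of the couplings, then
\[
\|\text{coding error}\|\le 100\,\tau\,\|\text{speed bound}\|+\text{an exponentially vanishing term}.
\]
The estimate holds at all times, from every initial condition, and the dimension does not enter its constants. Real-valued messages could improve the first term by a constant factor at most. The second contribution consists of the following consequences.
\begin{itemize}
\item On every connected weight-balanced graph, the dynamics $\dot x=-Lq$ reaches the exact average with exponent $(1-200\tau\dmax)\lambda_2$, where $\dmax$ is the largest weighted degree (Theorem~\ref{th:balanced}). On every strongly connected digraph, the average is computed exponentially fast by agents who know only their own out-degree (Corollary~\ref{cor:digraph}).
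\item On symmetric graphs, an estimate of $\lambda_2$ raises the exponent to order $\sqrt{\lambda_2}$ (Theorem~\ref{th:fast}). In particular, $N$ agents who know $N$ up to a constant factor can average bounded data to accuracy $\varepsilon$ in $O(N\log(1/\varepsilon))$ one-bit rounds.
\item Globally Lipschitz networks which are exponentially stable, or which synchronize exponentially, keep these properties under one-bit asynchronous communication (Theorems~\ref{th:stab} and~\ref{th:sync}). This covers a flocking problem of the kind proposed in the conclusion of~\cite{CDF}.
\end{itemize}

Adapting the step of a quantizer is an old idea, found in delta modulation~\cite{Jay} and in the zooming strategy of~\cite{BL}. The closest work applies it to synchronous discrete-time consensus. The convergence theorem of~\cite{CFFZ} (see also~\cite{CBZ}) needs a zoom factor tuned to the spectrum, a bound on the initial condition, and a number of levels of order $\sqrt N$ divided by the spectral gap. Its authors single out scalability in $N$ as the main open issue. Baldan and Zampieri~\cite{BZ}, as reported in~\cite{Mak}, give a zooming scheme for this setting whose parameters can be chosen without knowing $N$, provided that messages have enough bits. Li, Fu, Xie and Zhang~\cite{LFXZ} obtain exponential convergence with one bit per step. They use a common scaling sequence designed from global data, and their exponent for large networks is of order $(\lambda_2/\|L\|)^2/\sqrt N$. On unbalanced digraphs, finite-rate algorithms include the randomized one of~\cite{LMS} and the recent one of~\cite{Mak}, in which all agents zoom simultaneously using a bound on the diameter. For nonlinear systems, \cite{NL} uses a single zoom variable for the whole state, and the asynchronous one-bit sensors of~\cite{MC} rely on a centrally coordinated threshold. A separate line of work~\cite{KSJ,TU,Yang} studies consensus, also accelerated, under compressors with bounded \emph{relative} error, a property that no memoryless map into a finite alphabet has. Relative error bounds are also the basis of event-triggered control~\cite{Tab}. To our knowledge, Theorem~\ref{th:main} is the first result to provide such a bound for general networks with one-bit messages, local decisions, arbitrary timing and dimension-free constants.

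Section~\ref{sec:prelim} collects facts about graphs and describes the communication model. Section~\ref{sec:coder} defines the coder and proves the coding theorem. Section~\ref{sec:cons} applies it to average consensus, and Section~\ref{sec:nonlin} to nonlinear networks. Section~\ref{sec:concl} discusses limitations.

\medskip
{\bf Notations.} The vector of ones is $\1$ and $^*$ denotes transposition. Inequalities and absolute values of vectors and matrices are meant entrywise. A norm is \emph{monotone} if $|a|\le|a'|$ implies $\|a\|\le\|a'\|$, as is the case for all weighted $p$-norms. Matrices carry the induced norm. Signals are right-continuous, and $f(t^-)$ is the left limit of $f$ at $t$. We often use that if $C\ge0$ and $\|C\|<1$, then $(I-C)^{-1}=\sum_{k\ge0}C^k\ge I$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph theory}
A weighted digraph on $N\ge2$ agents is given by a matrix $A\ge0$ with zero diagonal, where $A_{ij}>0$ means that $i$ listens to $j$. Let $D=\diag(A\1)$, let $\dmax$ be its largest entry, and let $L=D-A$. All graphs are strongly connected. A graph is \emph{weight-balanced} if $\1^*L=0$ and \emph{symmetric} if $A=A^*$. For a weight-balanced graph, $\lambda_2$ denotes the smallest nonzero eigenvalue of $\sym(L)=(L+L^*)/2$. Solutions to $\dot x=-Lx$ then approach $\xave(0)\1$, where $\xave=N^{-1}\1^*x$, at least as fast as $e^{-\lambda_2t}$. This exponent is sharp for symmetric graphs.

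To cover unbalanced graphs too, we call $M$ a \emph{generalized Laplacian} if it is irreducible, its off-diagonal entries are nonpositive, and $Mv=0$, $\ell^*M=0$ for some positive vectors $v,\ell$. We associate with $M$ the inner product $\langle y,y'\rangle=\sum_i(\ell_i/v_i)y_iy_i'$, its norm, the adjoint $M^\dagger$, and the numbers
\[
d=\max_iM_{ii},\qquad \lambda(M)=\min\{\langle y,My\rangle:\ \|y\|=1,\ \ell^*y=0\}.
\]
For the Laplacian of a weight-balanced graph we take $v=\ell=\1$, so that the norm is Euclidean, $d=\dmax$ and $\lambda(L)=\lambda_2$. The following facts are standard.

\begin{lemma}[Laplacian estimates]\label{lem:lap}
For a generalized Laplacian $M$, the norms of $M$ and $|M|$ are at most $2d$, and $0<\lambda(M)\le2d$. Moreover, for every $y$, both $\|My\|^2$ and $\|M^\dagger y\|^2$ are at most $2d\langle y,My\rangle$.
\end{lemma}
\begin{proof}
The matrix $W=I-M/d$ is nonnegative, with $Wv=v$ and $\ell^*W=\ell^*$. By the Cauchy--Schwarz inequality, $(Wy)_i^2\le v_i\sum_jW_{ij}y_j^2/v_j$. Multiplying by $\ell_i/v_i$ and summing gives $\|W\|\le1$. The bounds on the norms and $\lambda(M)\le 2d$ follow from $|M|\le d(I+W)$. Expanding $\|Wy\|^2\le\|y\|^2$ and $\|W^\dagger y\|^2\le\|y\|^2$ gives the last claim. In particular, $\langle y,My\rangle\le0$ forces $My=0$, so that $y$ is a multiple of $v$ by the Perron--Frobenius theorem. Hence $\lambda(M)>0$.
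\end{proof}

\subsection{Asynchronous communication}
We consider $n$ scalar signals $x_1,\dots,x_n$, each measured by one agent and broadcast on its own channel. An agent with a vector state uses one channel per coordinate; for brevity, ``agent $i$'' is the owner of channel $i$. Channel $i$ carries one bit at each time of a locally finite set $\cT_i\subset(0,\infty)$, and listeners can tell the channels apart. The following is a standing assumption.

\begin{assumption}[Timing]\label{ass:time}
There are known constants $\tau>0$ and $\delta\in[0,\tau]$ such that every interval $(t,t+\tau]$, $t\ge0$, contains at least four points of each $\cT_i$. Bits reach every listener without errors, in order, and with delay at most $\delta$.
\end{assumption}

The transmission times and the delays are otherwise arbitrary, and delays may differ between listeners. Since our results hold for all such schedules, no information can be hidden in the timing of the messages.

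\subsection{Networked dynamics}
From the bits of channel $j$ one computes a piecewise constant estimate $q_j$ of $x_j$, with $q_j(t)=q_j(0)$ for $t<0$. The copy $q_j^i(t)$ held by a listener $i$ equals $q_j(t')$ for some $t'\in[t-\delta,t]$. The errors of all the copies are thus bounded by the \emph{coding error}
\[
\eta_j(t)=\max_{t-\delta\le t'\le t}|x_j(t)-q_j(t')|,
\]
which agent $j$ can compute. If $\delta=0$, then $\eta=|x-q|$.

The strength of the couplings is described by an $n\times n$ matrix $B\ge0$. Agent $i$ knows row $i$ of $B$, listens to all channels $j$ with $B_{ij}>0$, and computes a \emph{speed estimate} $\hat g_i(t)\ge0$, which has left limits. The next assumption lists all that we need to know about the closed loop.

\begin{assumption}[Lipschitz network]\label{ass:net}
The signal $x$ is locally absolutely continuous, and there is a locally absolutely continuous $g:\R_{\ge0}\to\R^n_{\ge0}$ such that, with $w=g+B\eta$,
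\[
|\dot x|\le w\quad\text{and}\quad|\dot g|\le Bw\quad\text{for a.e. }t,\qquad |\hat g-g|\le B\eta\quad\text{for all }t.
\]
\end{assumption}

The \emph{speed bound} $g$ need not be known to the agents. Note that $\hat g\le w$.

\begin{example}[Consensus]\label{ex:cons}
Let $\delta=0$ and $\dot x=-Mq$, and take $B=|M|$ and $\hat g=|Mq|$, so that $\hat g_i$ is the magnitude of the control input of agent $i$. Assumption~\ref{ass:net} holds with $g=|Mx|$, because $|\hat g-g|\le B|x-q|$, $|\dot x|=\hat g$ and $|\dot g|\le B|\dot x|$.
\end{example}

\section{One-bit quantized dynamics}\label{sec:coder}

\subsection{Hysteretic coder}
The state of the coder of channel $i$ consists of the estimate $q_i$ and a step $s_i>0$. Their initial values are arbitrary and known to the listeners. Let $s_j^i$ be the copy of $s_j$ held by agent $i$. The \emph{target step} of agent $i$ is
\begin{equation}\label{eq:target}
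r_i=\tfrac12\eta_i+5\tau\hat g_i+40\tau\sum_jB_{ij}s_j^i .
\end{equation}
At its successive transmission times, the agent performs the following four tests in cyclic order, one test per transmission, on the left limits of the variables:
\begin{equation}\label{eq:coder}
\begin{array}{lll}
\text{(T1)}\quad&\text{if } x_i-q_i>s_i/2,&\text{then } q_i^+=q_i+s_i;\\
\text{(T2)}&\text{if } x_i-q_i<-s_i/2,\quad&\text{then } q_i^+=q_i-s_i;\\
\text{(T3)}&\text{if } s_i<r_i,&\text{then } s_i^+=2s_i;\\
\text{(T4)}&\text{if } s_i>2r_i,&\text{then } s_i^+=s_i/2.
\end{array}
\end{equation}
The transmitted bit says whether the test succeeded. A listener counts the bits modulo four and applies the same updates to its copies. By Assumption~\ref{ass:time}, each test is performed in every interval $(t,t+\tau]$, $t\ge0$.

In all the systems considered below, the state obeys a globally Lipschitz differential equation between the locally finite transmission and reception times. Hence every initial condition and every schedule give a unique complete solution.

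\subsection{Coder analysis}
Throughout this subsection Assumption~\ref{ass:net} holds, and we fix a monotone norm such that
\begin{equation}\label{eq:small}
\tau\|B\|\le10^{-3}.
\end{equation}
The coder does not depend on this norm. We set $\sigma=10\tau$ and
\begin{equation}\label{eq:H}
H=\tfrac12(I-\sigma B)^{-1}(\eta+\sigma g),\qquad
\Theta=\max\Big\{1,\max_i\frac{H_i(0)}{s_i(0)}\Big\}.
\end{equation}
The quantity $H_i$ adds up the errors and speeds of the whole network, discounted by their distance from $i$. No agent can compute it. We shall see that it grows so slowly that the step $s_i$ keeps up with it nonetheless.

\begin{lemma}[Slow growth]\label{lem:growth}
We have $2H\ge\eta+\sigma w$, and every component of $e^{-2t/\sigma}H(t)$ is nonincreasing.
\end{lemma}
\begin{proof}
Since $2H\ge\eta$ and $2H=\eta+\sigma g+\sigma B(2H)$, the first claim holds.

A successful test (T1) or (T2) decreases $|x_i-q_i|$, and the exit of an old value of $q_i$ from the window $[t-\delta,t]$ cannot increase $\eta_i$. Hence $\eta$, and therefore $H$, has no upward jumps. Between jumps, $\dot\eta\le|\dot x|\le w$ almost everywhere. Let $R=(I-\sigma B)^{-1}$, so that $\sigma RB=R-I\le R$. Then
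\[
\dot H\le\tfrac12R(w+\sigma Bw)\le Rw=Rg+RB\eta\le\tfrac1\sigma R(\sigma g+\eta)=\tfrac2\sigma H.\qedhere
\]
\end{proof}

\begin{lemma}[Lower bound on the steps]\label{lem:lower}
For all $t\ge T_0:=\sigma\ln\Theta$ we have $s(t)\ge\eta(t)/3$.
\end{lemma}
\begin{proof}
Let $\theta(t)=\min\{1,e^{t/\sigma}/\Theta\}$ and $\phi=\theta H$. Then $\phi(0)\le s(0)$, and $e^{-3t/\sigma}\phi(t)$ is nonincreasing by Lemma~\ref{lem:growth}. From $g\le\hat g+B\eta$, $\theta\le1$ and $\theta\eta/2\le\phi$ we get
\begin{equation}\label{eq:sub}
\phi=\tfrac\theta2(\eta+\sigma g)+\sigma B\phi\le\tfrac12\eta+5\tau\hat g+20\tau B\phi .
\end{equation}
Let $t_i(t)$ be the last time in $(0,t]$ at which agent $i$ performs (T3), or $0$ if there is none. Then $t-t_i(t)\le\tau$. We claim that for all $i$ and $t\ge0$,
\begin{equation}\label{eq:claim}
s_i(t)\ge e^{-3(t-t_i(t))/\sigma}\phi_i(t).
\end{equation}
This is true at $t=0$, and the righthand side does not increase as long as $t_i(t)$ is unchanged. By induction over the transmission times, it is enough to check~\eqref{eq:claim} at a time $t$ when agent $i$ performs (T3) or succeeds in (T4), assuming that it holds for all agents before $t$.

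Let $u<t$. Each copy $s_j^i(u)$ equals $s_j(u')$ for some $u'\ge0$ in $[u-\tau,u]$, and so
\[
s_j^i(u)\ge e^{-0.3}\phi_j(u')\ge e^{-0.6}\phi_j(u)\ge\tfrac12\phi_j(u).
\]
Comparing~\eqref{eq:target} with~\eqref{eq:sub} gives $r_i(u)\ge\phi_i(u)$. Thus $r_i(t^-)\ge\phi_i(t^-)\ge\phi_i(t)$. If (T4) succeeds or (T3) fails, then $s_i(t)\ge r_i(t^-)\ge\phi_i(t)$. If (T3) succeeds, then $s_i(t)=2s_i(t^-)\ge2e^{-0.3}\phi_i(t^-)\ge\phi_i(t)$. This proves~\eqref{eq:claim}.

For $t\ge T_0$ we have $\phi=H\ge\eta/2$, and the lemma follows from $e^{-0.3}/2>1/3$.
\end{proof}

The next lemma controls the initial phase, during which the steps may still be too small.

\begin{lemma}[Initial transient]\label{lem:trans}
Let $T_1=T_0+2\tau$ and $P=3\Theta^3(I-80\tau B)^{-1}s(0)$. Then $\eta(t)\le P$ and $s(t)\le P$ for all $t\in[0,T_1]$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:growth}, on $[0,T_1]$ we have
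\[
\eta+\sigma w\le2H\le2e^{0.4}\Theta^2H(0)\le3\Theta^3s(0)\le P.
\]
Let $S_i$ be the maximum of $s_i$ on $[0,T_1]$. Since $\hat g\le w$, we have $2r\le3\Theta^3s(0)+80\tau BS$ on this interval. A step increases only by doubling, after which it is less than $2r_i(t^-)$. Hence $S\le3\Theta^3s(0)+80\tau BS$, which implies $S\le P$.
\end{proof}

We now bound the errors and the steps from above by an envelope that decays slowly. Define $z$ and $E$ by
\begin{equation}\label{eq:E}
\begin{gathered}
\dot z=-\frac{z}{20\tau}+Bw,\qquad 25\tau z(0)=2e^{T_1/(20\tau)}P,\\
E=25\tau(I-500\tau B)^{-1}(g+z).
\end{gathered}
\end{equation}

\begin{lemma}[Envelope]\label{lem:env}
For all $t\ge0$ and in every component,
\begin{equation}\label{eq:three}
s<2E,\qquad|x-q|<E,\qquad\eta<\tfrac65E .
\end{equation}
Moreover, $w\le E/(25\tau)$.
\end{lemma}
\begin{proof}
We have $z(t)\ge e^{-t/(20\tau)}z(0)>0$. Since $|\dot g|\le Bw$, the derivative of $g+z$ is at least $-(g+z)/(20\tau)$. Hence $E$ is continuous, $e^{t/(20\tau)}E(t)$ is nondecreasing, and with $m=e^{1/20}<1.06$,
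\[
E(u')\le mE(u)\qquad\text{whenever }0\le u'\le u\le u'+\tau.
\]
Also, \eqref{eq:E} gives
\begin{equation}\label{eq:super}
E\ge25\tau(g+20BE),
\end{equation}
so the bound on $w$ holds whenever $\eta<\frac65E$.

On $[0,T_1]$ we have $E\ge25\tau z\ge2P>0$, and~\eqref{eq:three} follows from Lemma~\ref{lem:trans}. Suppose that~\eqref{eq:three} fails at some time. By right-continuity there is a first such time $t$, and $t>T_1$. Before $t$ we have $|\dot x|\le w\le E/(25\tau)$, whence
\begin{equation}\label{eq:drift}
|x(t)-x(u)|\le0.04\,mE(t)\qquad\text{for }u\in[t-\tau,t].
\end{equation}
Before $t$ we also have $s_j^i\le2mE_j$. Thus, by~\eqref{eq:target} and~\eqref{eq:super},
\begin{equation}\label{eq:rbound}
r\le\tfrac35E+5\tau\big(g+(\tfrac65+16m)BE\big)\le\tfrac45E\qquad\text{on }[0,t).
\end{equation}
We fix $i$ and show that the three inequalities hold at $t$, which is a contradiction.

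\emph{The step.} Let $u\le t$. If (T3) succeeds or (T4) fails at $u$, then $s_i(u)\le2r_i(u^-)\le\frac85E_i(u)$ by~\eqref{eq:rbound}. If (T4) succeeds at $u$, then $s_i(u)=s_i(u^-)/2\le E_i(u)$. One of these events occurs in every interval $(u-\tau,u]$ with $u\ge\tau$, and $s_i$ is constant between them. Therefore
\begin{equation}\label{eq:sbound}
s_i(u)\le\tfrac85mE_i(u)\le1.7\,E_i(u)\qquad\text{for }u\in[\tau,t].
\end{equation}

\emph{The current estimate.} Let $u$ be the last time in $(t-\tau,t]$ at which agent $i$ performs (T1) or succeeds in (T2). Note that $u>T_0+\tau$. If (T1) fails or (T2) succeeds at $u$, then $x_i(u)-q_i(u)\le s_i(u)/2\le0.85\,E_i(u)$ by~\eqref{eq:sbound}. If (T1) succeeds, Lemma~\ref{lem:lower} shows that the correction is at least one third of $x_i(u)-q_i(u^-)$, so that $x_i(u)-q_i(u)\le\frac23E_i(u)$. Since $q_i$ is constant on $[u,t]$, in all cases~\eqref{eq:drift} gives
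\[
x_i(t)-q_i(t)\le(0.85+0.04)\,mE_i(t)<E_i(t).
\]
Exchanging (T1) and (T2) gives the same bound on $q_i(t)-x_i(t)$.

\emph{The delayed estimates.} For $u\in[t-\delta,t]$ we now have $|x_i(u)-q_i(u)|\le mE_i(t)$. Together with~\eqref{eq:drift}, this yields $\eta_i(t)\le1.04\,mE_i(t)<\frac65E_i(t)$.
\end{proof}

We can now prove the main result.

\begin{theorem}[Coding theorem]\label{th:main}
Let every channel use the coder~\eqref{eq:target}--\eqref{eq:coder}, and let Assumptions~\ref{ass:time} and~\ref{ass:net} hold. In any monotone norm such that $\tau\|B\|\le10^{-3}$, we have for all $t\ge0$
\[
\|\eta(t)\|\le100\,\tau\|g(t)\|+\omega(t),\qquad
\omega(t):=20\,\Theta^4\|s(0)\|\,e^{-t/(25\tau)},
\]
where $\Theta$ is determined by the initial condition through~\eqref{eq:H}.
\end{theorem}
\begin{proof}
By~\eqref{eq:small}, \eqref{eq:E} and Lemma~\ref{lem:env},
\[
\|E\|\le50\tau(\|g\|+\|z\|),\qquad\|w\|\le2(\|g\|+\|z\|).
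\]
The function $\psi=\|z\|-\frac12\|g\|$ is locally absolutely continuous, and almost everywhere
\[
\dot\psi\le-\frac{\|z\|}{20\tau}+\frac32\|B\|\,\|w\|.
\]
Where $\psi>0$ we have $\|w\|\le6\|z\|$, and so $\dot\psi\le-(0.05-0.009)\|z\|/\tau\le-\psi/(25\tau)$. Hence $\psi(t)\le\|z(0)\|e^{-t/(25\tau)}$ for all $t$, and
\[
\|\eta(t)\|\le\tfrac65\|E(t)\|\le90\,\tau\|g(t)\|+60\,\tau\|z(0)\|e^{-t/(25\tau)}.
\]
Finally, $e^{T_1/(20\tau)}=e^{0.1}\Theta^{1/2}$ and $\|P\|\le3.3\,\Theta^3\|s(0)\|$. Therefore $60\,\tau\|z(0)\|=4.8\,e^{0.1}\Theta^{1/2}\|P\|\le20\,\Theta^4\|s(0)\|$.
\end{proof}

\begin{remark}[Optimality]
The term $\tau\|g\|$ is unavoidable. Take $B=0$, a constant $g$, and transmissions every $\tau/4$ time units. Between two transmissions the signal may move by $\tau g/4$ in either direction, so even real-valued messages leave a worst-case error of $\tau\|g\|/4$. There is no conflict with the impossibility of finite-gain stabilization over finite-rate channels~\cite{Mar}, which concerns arbitrary external inputs. The condition $|\dot g|\le Bw$ says that every increase of the speed bound is caused by the network itself, and this is what allows the steps to anticipate it.
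\end{remark}

\section{Exact average consensus}\label{sec:cons}
In this section $\delta=0$, as in~\cite{CDF}, and the coders start from $q(0)=0$ and $s(0)=\Delta\1$ for an arbitrary $\Delta>0$. We let
\[
\Theta_0=\max\{1,\|x(0)\|_\infty/\Delta\}.
\]
This number appears in the estimates only; the agents do not use it. If $\hat g(0)=0$ and $\tau\|B\|_\infty\le10^{-3}$, then $g(0)\le B|x(0)|$ and~\eqref{eq:H} gives $\|H(0)\|_\infty\le\|x(0)\|_\infty$, so that
\begin{equation}\label{eq:theta}
\Theta\le\Theta_0 .
\end{equation}

\subsection{Convergence without global information}

\begin{proposition}[Laplacian dynamics]\label{prop:lap}
Let $M$ be a generalized Laplacian, let $\tau d\le1/2000$, and consider $\dot x=-Mq$ with $B$ and $\hat g$ as in Example~\ref{ex:cons}. Let $x_\infty=v\,\ell^*x(0)/\ell^*v$ and $\beta=(1-200\tau d)\lambda(M)$. In the norm associated with $M$, for all $t\ge0$,
\[
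\|x(t)-x_\infty\|\le\big(\|x(0)-x_\infty\|+\Theta^4\|s(0)\|\big)e^{-\beta t}.
\]
\end{proposition}
\begin{proof}
Let $y=x-x_\infty$. Then $\ell^*y=0$ at all times, $g=|My|$, and $\dot y=-My+M(x-q)$. By Lemma~\ref{lem:lap}, Theorem~\ref{th:main} applies and
\begin{align*}
\tfrac12\tfrac{d}{dt}\|y\|^2&\le-\langle y,My\rangle+\|M^\dagger y\|\big(100\tau\|My\|+\omega\big)\\
&\le-(1-200\tau d)\langle y,My\rangle+2d\,\omega\|y\|
\le-\beta\|y\|^2+2d\,\omega\|y\|.
\end{align*}
Thus $e^{\beta t}\|y(t)\|\le\|y(0)\|+2d\int_0^\infty e^{\beta u}\omega(u)\,du$. Since $\beta\le2d\le10^{-3}/\tau$, the last term is at most $\frac{20}{39}\Theta^4\|s(0)\|$.
\end{proof}

\begin{theorem}[Weight-balanced graphs]\label{th:balanced}
On a weight-balanced graph, consider $\dot x=-Lq$ with the coder given by $B=D+A$ and $\hat g=|Lq|$, and let $\tau\dmax\le1/2000$. For every initial condition, every schedule and all $t\ge0$,
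\[
\frac1{\sqrt N}\|x(t)-\xave(0)\1\|_2\le2\Delta\Theta_0^4\,e^{-(1-200\tau\dmax)\lambda_2t}.
\]
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:lap} with $M=L$, and use~\eqref{eq:theta} and $\|x(0)-\xave(0)\1\|_2\le\|x(0)\|_2\le\sqrt N\Delta\Theta_0$.
\end{proof}

\begin{remark}[Data rate]
Assumption~\ref{ass:time} can be met with $4/\tau$ bits per unit time. Hence, for $\alpha\in(0,0.1]$, a data rate of $800\,\dmax/\alpha$ per agent yields the exponent $(1-\alpha)\lambda_2$. With the usual normalization $\dmax\le1$, one data rate serves all graphs and all initial conditions.
\end{remark}

For unbalanced graphs we combine the coder with the push-sum method~\cite{KDG}. Let $A$ have entries in $\{0,1\}$, let $o_i=\sum_jA_{ji}$ be the out-degree of agent $i$, and set $M=I-\diag(o)^{-1}A$. Since $o^*M=0$, the Perron--Frobenius theorem shows that $M$ is a generalized Laplacian with $\ell=o$ and $d=1$. Agent $i$ needs only $o_i$ to form its row of $M$.

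\begin{corollary}[Arbitrary digraphs]\label{cor:digraph}
Let $\tau\le1/2000$ and let agent $i$ hold a number $a_i$. Let $x$ and $x'$ be two copies of the system in Proposition~\ref{prop:lap}, each with its own channels, starting from $x_i(0)=a_i/o_i$ and $x_i'(0)=1/o_i$. Then $x_i'(t)>0$ for large $t$, and
\[
\frac{x_i(t)}{x_i'(t)}=\frac1N\sum_ja_j+O\big(e^{-0.9\lambda(M)t}\big)\qquad\text{for every }i.
\]
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:lap}, $x_i$ and $x_i'$ converge at the stated rate to $v_i\sum_ja_j/o^*v$ and $v_iN/o^*v>0$, respectively.
\end{proof}

\subsection{Accelerated convergence}
Second-order dynamics are known to speed up non-quantized consensus when a bound on the spectrum or on the network size is available; see for instance~\cite{Ols}. We show that the gain survives one-bit communication. Consider a symmetric graph with $\dmax\le1/2$, a parameter $0<\gamma\le\sqrt{\lambda_2}$, and the system
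\begin{equation}\label{eq:fast}
\dot x=-Lq-p,\qquad\dot p=Lq-\gamma p,\qquad p(0)=0.
\end{equation}
The variable $p_i$ is internal to agent $i$ and is not transmitted.

\begin{theorem}[Acceleration]\label{th:fast}
Consider~\eqref{eq:fast} with the coder given by $B=I+D+A$ and $\hat g=|Lq|+|p|$, and let $\tau\le1/4000$. For every initial condition, every schedule and all $t\ge0$,
\[
\frac1{\sqrt N}\|x(t)-\xave(0)\1\|_2\le9\Delta\Theta_0^4\,e^{-\gamma t/4}.
\]
\end{theorem}
\begin{proof}
The nonzero eigenvalues $\lambda_2,\dots,\lambda_N$ of $L$ lie in $[\gamma^2,1]$. Let $g=|Lx|+|p|$. Then $|\hat g-g|\le B\eta$, both $|\dot x|$ and $|\dot p|$ are at most $\hat g\le w$, and so $|\dot g|\le Bw$. Since $\|B\|_2,\|B\|_\infty\le2$, Theorem~\ref{th:main} applies in the Euclidean norm and~\eqref{eq:theta} holds.

The vectors $p$ and $y=x-\xave(0)\1$ remain orthogonal to $\1$. Let $y_k,p_k,c_k$ be the coordinates of $y$, $p$ and $x-q$ in an orthonormal eigenbasis of $L$. For $k\ge2$,
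\[
\dot y_k=-\lambda_ky_k-p_k+\lambda_kc_k,\qquad\dot p_k=\lambda_ky_k-\gamma p_k-\lambda_kc_k .
\]
Let $V_k=y_k^2+p_k^2/\lambda_k+(1-\gamma/\lambda_k)y_kp_k$. Since $|\sqrt{\lambda_k}-\gamma/\sqrt{\lambda_k}|\le1$, we have $V_k\ge\frac12(y_k^2+p_k^2/\lambda_k)$. Differentiation gives
\[
\dot V_k=-(\lambda_k+\gamma)V_k+c_k\big[(\lambda_k+\gamma)y_k-(2+\gamma-\lambda_k)p_k\big].
\]
Set $V=\sum_{k\ge2}V_k$ and $Q=\sum_{k\ge2}(\lambda_k+\gamma)V_k$. Then $Q\ge\gamma V$ and
\[
2Q\ge\sum_{k\ge2}\big((\lambda_k+\gamma)y_k^2+p_k^2\big)\ge\|Ly\|_2^2+\|p\|_2^2\ge\tfrac12\|g\|_2^2 .
\]
Theorem~\ref{th:main} thus yields $\|x-q\|_2\le\sqrt Q/20+\omega$. By the Cauchy--Schwarz inequality, the square of the bracket in $\dot V_k$ is at most $11\big((\lambda_k+\gamma)y_k^2+p_k^2\big)$, and these squares sum to at most $22Q$. Hence
\[
\dot V\le-Q+5\sqrt Q\big(\sqrt Q/20+\omega\big)\le-\tfrac12Q+25\omega^2\le-\tfrac\gamma2V+25\omega^2 .
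\]
Let $K=\sqrt N\Delta\Theta_0^4$. We have $V(0)=\|y(0)\|_2^2\le K^2$ and $\omega(t)\le20Ke^{-160t}$, so $V(t)\le33K^2e^{-\gamma t/2}$. The claim follows from $\|y\|_2^2\le2V$.
\end{proof}

\begin{corollary}[Linear time]\label{cor:linear}
On any connected undirected graph, suppose that the agents know a number $U\ge N$ and the degrees of their neighbors, and that $\|x(0)\|_\infty\le1$. Then $O(U\log(1/\varepsilon))$ one-bit broadcasts per agent suffice to reach a root mean square error $\varepsilon\in(0,1/2]$.
\end{corollary}
\begin{proof}
As in~\cite{Ols}, give each edge the weight $A_{ij}=1/(2\max\{\deg i,\deg j\})$, so that $\dmax\le1/2$. A unit vector $y\perp\1$ has two entries differing by at least $N^{-1/2}$. Along a shortest path between them the degrees sum to at most $3N$, so the numbers $1/A_{ij}$ sum to at most $12N$. The Cauchy--Schwarz inequality gives $y^*Ly\ge1/(12N^2)$. Apply Theorem~\ref{th:fast} with $\gamma=1/(4U)$, $\Delta=1$, $\tau=1/4000$ and one bit every $\tau/4$ time units.
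\end{proof}

\begin{remark}[Comparison with discrete-time consensus]\label{rem:discrete}
If all agents transmit at the multiples of $\tau/4$, the system of Theorem~\ref{th:balanced} becomes the iteration $x^+=x-\frac\tau4Lq$, of the form studied in~\cite{CFFZ,LFXZ}, with one bit per round. On a ring, the exponent per round guaranteed by~\cite{LFXZ} is of order $N^{-9/2}$. Theorem~\ref{th:balanced} gives order $N^{-2}$ without global information, and Corollary~\ref{cor:linear} gives order $N^{-1}$. For a small fixed accuracy no algorithm can use $o(N)$ rounds on a ring, since information travels one edge per round. These iterations can also be run over reliable order-preserving links with arbitrary delays, if each agent waits for one bit from every in-neighbor before its next round.
\end{remark}

\section{Nonlinear networks}\label{sec:nonlin}
By Theorem~\ref{th:main}, the coder acts on a network as a small relative perturbation, and exponential stability withstands such perturbations. We fix a monotone norm. Let $F(t,\zeta)$ be measurable and locally bounded in $t$, and Lipschitz in $\zeta$ with constant $b$. We say that a nonempty closed set $\cS$ is \emph{$(C,\lambda)$-attractive} if all solutions to $\dot\zeta=F(t,\zeta)$ satisfy
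\[
\dist(\zeta(t),\cS)\le Ce^{-\lambda(t-t_0)}\dist(\zeta(t_0),\cS)\qquad\text{for }t\ge t_0\ge0 .
\]
The next lemma is a standard perturbation argument.

\begin{lemma}[Robustness]\label{lem:robust}
Let $\cS$ be $(C,\lambda)$-attractive and $0<\beta<\lambda$. There is $\mu>0$, depending only on $b,C,\lambda,\beta$, with the following property. If $\xi$ is locally absolutely continuous and, for some $K$,
\[
\|\dot\xi-F(t,\xi)\|\le\mu\dist(\xi,\cS)+Ke^{-\beta t}\qquad\text{for a.e. }t,
\]
then $\dist(\xi(t),\cS)=O(e^{-\beta t})$.
\end{lemma}
\begin{proof}
Choose $T>0$ with $Ce^{-\lambda T}\le e^{-\beta T}/4$, let $C'=Te^{(b+1)T}$, and choose $\mu\in(0,1]$ with $\mu CC'\le e^{-\beta T}/4$. Let $\rho_k=\dist(\xi(kT),\cS)$, and let $\zeta$ be the unperturbed solution with $\zeta(kT)=\xi(kT)$. On $[kT,(k+1)T]$ we have $\dist(\xi,\cS)\le\|\xi-\zeta\|+C\rho_k$, and Gronwall's inequality gives
\[
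\|\xi-\zeta\|\le C'(\mu C\rho_k+Ke^{-\beta kT}).
\]
Hence $\rho_{k+1}\le\frac12e^{-\beta T}\rho_k+C'Ke^{-\beta kT}$, so $e^{\beta kT}\rho_k$ is bounded. The same two estimates cover the intermediate times.
\end{proof}

\subsection{Stabilization under delays}
Consider the system
\begin{equation}\label{eq:net}
\dot x_i=f_i(t,x,q^i),\qquad i=1,\dots,n,
\end{equation}
in which the agents may be coupled both physically, through $x$, and by feedback, through their copies $q^i$. We assume that $f_i$ is measurable in $t$ and that
\[
|f_i(t,x,q)-f_i(t,x',q')|\le\sum_jB_{ij}\max\{|x_j-x_j'|,|q_j-q_j'|\}.
\]
With perfect communication the vector field is $F_i(t,x)=f_i(t,x,x)$. Let $G$ be a function such that $|F(t,x)|\le G(x)$ and $|G(x)-G(x')|\le B|x-x'|$, and let agent $i$ use $\hat g_i=G_i(q^i)$. For a time-invariant system one can take $G=|F|$, which vanishes exactly at the equilibria.

\begin{theorem}[Stabilization]\label{th:stab}
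Let $\cS$ be $(C,\lambda)$-attractive for $F$, let $G$ vanish on $\cS$, and let $\|B\|\le b$ and $0<\beta<\lambda$. There is $\tau_0>0$, depending only on $b,C,\lambda,\beta$, such that for $\tau\le\tau_0$, every initial condition, every schedule and all delays, the solution to~\eqref{eq:net} satisfies $\|x(t)-x_\infty\|=O(e^{-\beta t})$ for some $x_\infty\in\cS$.
\end{theorem}
\begin{proof}
Let $g=G(x)$. We have $|\dot x-F(t,x)|\le B\eta$, $|\dot g|\le B|\dot x|$ and $|\hat g-g|\le B\eta$, so Assumption~\ref{ass:net} holds. Moreover $\|g\|\le b\dist(x,\cS)$. Take $\mu$ from Lemma~\ref{lem:robust}, and $\tau_0$ such that $\tau_0b\le10^{-3}$, $100\tau_0b^2\le\mu$ and $25\tau_0\beta\le1$. By Theorem~\ref{th:main},
\[
\|\dot x-F(t,x)\|\le b\|\eta\|\le\mu\dist(x,\cS)+b\,\omega(0)e^{-\beta t}.
\]
Hence $\dist(x,\cS)=O(e^{-\beta t})$. The same bound then holds for $g$, $\eta$ and $\dot x$, so $x$ converges at this rate to a point of $\cS$.
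\end{proof}

\subsection{Synchronization and flocking}
When the agents have to agree on a moving trajectory, we let the estimates follow the model of the agents between transmissions. Let $\delta=0$ and consider $N$ agents with states $\xi_i\in\R^k$, a globally Lipschitz drift $h$ and a gain matrix $\Gamma$:
\begin{equation}\label{eq:sync}
\dot\xi_i=h(\xi_i)+u_i,\qquad u_i=\Gamma\sum_jA_{ij}(\hat\xi_j-\hat\xi_i),\qquad
\hat\xi_i(t)=q_i(t)+\int_0^th(\hat\xi_i).
\end{equation}
Here $q_i\in\R^k$ is produced by $k$ coders applied to the signal $x_i(t)=\xi_i(t)-\int_0^th(\hat\xi_i)$, so that $x-q=\xi-\hat\xi$. Choose a $k\times k$ matrix $J\ge|\Gamma|$ with $|h(a)-h(a')|\le J|a-a'|$ for all $a,a'$, and let the coders use
\[
B=(I+D+A)\otimes J,\qquad\hat g_i=J\sum_jA_{ij}|\hat\xi_j-\hat\xi_i| .
\]
Let $F$ be the vector field obtained by replacing $\hat\xi$ with $\xi$ in $u$, and let $\cS=\{\xi:\xi_1=\dots=\xi_N\}$.

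\begin{theorem}[Synchronization]\label{th:sync}
Let $\cS$ be $(C,\lambda)$-attractive for $F$, let $\|B\|\le b$ and $0<\beta<\lambda$, and let $\tau\le\tau_0$ as in Theorem~\ref{th:stab}. For every initial condition and every schedule, the solution to~\eqref{eq:sync} satisfies $\dist(\xi(t),\cS)=O(e^{-\beta t})$.
\end{theorem}
\begin{proof}
Let $g_i=J\sum_jA_{ij}|\xi_j-\xi_i|$ and $B'=(D+A)\otimes J$. Then $|\hat g-g|\le B'\eta$ and $|u|\le\hat g\le w$. Moreover,
\[
|\dot x|\le(I\otimes J)\eta+\hat g\le w,\qquad|\dot g|\le(I\otimes J)g+B'|u|\le Bw,
\]
where the second bound uses $|\dot\xi_j-\dot\xi_i|\le J|\xi_j-\xi_i|+|u_i|+|u_j|$. Thus Assumption~\ref{ass:net} holds. Both $F$ and $g$ are Lipschitz functions of $\xi$ with constant $b$, and $g$ vanishes on $\cS$. Hence $\|g\|\le b\dist(\xi,\cS)$. Since $\|\dot\xi-F(\xi)\|\le b\|\eta\|$, Theorem~\ref{th:main} and Lemma~\ref{lem:robust} apply as in the previous proof.
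\end{proof}

\begin{example}[Flocking]
Let $\xi_i=(y_i,\dot y_i)$, where $y_i$ is the position of vehicle $i$ minus its assigned offset in a formation. Take $h(a_1,a_2)=(a_2,0)$ and $\Gamma(a_1,a_2)=(0,a_1+a_2)$, so that the non-quantized system is $\ddot y=-L(y+\dot y)$. On a symmetric graph its disagreement modes have the Hurwitz characteristic polynomials $X^2+\lambda_kX+\lambda_k$, $k\ge2$. By Theorem~\ref{th:sync}, one-bit messages bring the vehicles exponentially fast to the exact formation and to a common velocity.
\end{example}

\section{Conclusion}\label{sec:concl}
A coder made of four threshold tests makes one-bit asynchronous communication as accurate, up to a constant factor and a vanishing transient, as real-valued communication in any Lipschitz network. This gives exact consensus, stabilization and synchronization with no coordination among the quantizers.

The results have some limitations. The numerical constants are large and we have not tried to optimize them. The transient bounds are polynomial rather than linear in the initial condition. In continuous time, unequal delays preserve agreement (Theorem~\ref{th:stab}) but may shift the agreed value away from the average, unless the agents proceed by rounds as in Remark~\ref{rem:discrete}. Finally, every listener must receive every bit. It remains to find the smallest data rate for which a theorem of this kind holds, and to treat noisy channels and agents that join the network over time.

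\end{document}
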